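\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\f}{\mathfrak}
\newcommand{\z}{\overline}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\bs}{\mathrm{bs}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\RM}{\mathrm{RM}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Finite approximations of collapsed Hrushovski hypergraphs\\ and minimal types in stable pseudofinite theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pillay asked whether every regular type in a stable pseudofinite theory is locally modular. Gunatilleka found counterexamples of infinite $U$-rank. We show that there are counterexamples of $U$-rank $1$. More precisely, each of Hrushovski's strongly minimal hypergraphs $\f D_\mu$ has a sequence of finite substructures whose theories converge to a complete stable theory, in which a model of $\Th(\f D_\mu)$ is type-definable and carries no additional structure. Every type in the home sort that is orthogonal to the resulting minimal type is trivial. By theorems of Buechler and Pillay, no counterexample of finite $U$-rank can occur in a superstable theory.
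\end{abstract}

\section{Introduction}

Let $L$ be a finite relational language, and view $L$-structures as hypergraphs whose edges have positive rational weights. The rank $\delta(A)$ of a finite hypergraph $A$ is its number of points minus the total weight of its edges. Amalgamating all finite hypergraphs on which $\delta$ is hereditarily non-negative produces the $\omega$-stable structures of Baldwin and Shi \cite{BS}. If one first bounds the number of copies of each minimal extension of relative rank zero, one obtains \emph{collapsed} structures. The basic examples are Hrushovski's strongly minimal sets $\f D_\mu$ \cite{Hr2}, which are not locally modular.

Using Hrushovski's theorem on unimodularity \cite{Hr1}, Pillay \cite{Pi2} proved that pseudofinite strongly minimal sets are locally modular, so no $\f D_\mu$ is pseudofinite. He deduced that pseudofinite theories of finite $U$-rank are one-based, and posed the problem of showing that all regular types in stable pseudofinite theories are locally modular. Gunatilleka \cite[Theorem 6.1]{Gu} refuted this with Baldwin-Shi hypergraphs. His counterexamples have infinite $U$-rank, so they leave open the case of \emph{minimal} types, that is, stationary types of $U$-rank $1$. We know of no earlier work that settles this case. We prove that it fails too: \emph{there is a stable pseudofinite theory of $3$-uniform hypergraphs with a minimal type that is not locally modular}.

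Section \ref{sec:prelim} fixes notation. In Section \ref{sec:known} we define a \emph{collapsed generic} $\f D$ and list the results that we quote. In Section \ref{sec:towers} we build finite substructures $\f M_n$ of $\f D$ in $n$ layers and study their limits, which we call towers.

In Section \ref{sec:limit} we describe types in towers (Theorem \ref{thm:bf}) and conclude that the $\f M_n$ converge to a complete stable theory (Theorem \ref{thm:stable}). Theorem \ref{thm:core} shows that the points infinitely far below the outermost layer form a model of $\Th(\f D)$ with no further structure. In Section \ref{sec:regular} we take $\f D$ strongly minimal. We obtain a minimal type with the geometry of $\f D$ (Theorem \ref{thm:minimal}) and show that types orthogonal to it are trivial (Theorem \ref{thm:trivial}).

Section \ref{sec:example} contains the main result, Theorem \ref{thm:main}. Our theories are stable, whereas those of \cite{Gu} are $\omega$-stable. Remark \ref{rmk:sharp} shows that this is unavoidable once the type has finite rank.

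Some of the ideas have precedents. Garc\'ia and Wagner \cite{GW} observed, using finite binary trees, that a type far from the boundary of a pseudofinite structure can escape the counting arguments that govern definable sets. Describing types by closures under descendants goes back to Evans' treatment of the uncollapsed constructions \cite{Ev}. Our layers also resemble the stages in the free completion of a generalized polygon; see \cite{AT}.

\section{Preliminaries}\label{sec:prelim}

Let the arities of the symbols of $L$ lie between $2$ and $\rho$. Fix weights $\alpha:L\to\mathbb Q_{>0}$ with a common denominator $c$, and put $\kappa=c\rho$. All our $L$-structures interpret each symbol as a symmetric relation on tuples of distinct points. An \emph{edge} is a set on which some $E\in L$ holds, labelled by $E$. Its weight is $\alpha(E)$. We identify subsets with induced substructures and write $XY$ for $X\cup Y$. Countable sets may be finite.

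\subsection{The rank function}

\begin{defn}
Let $X,B$ be subsets of an $L$-structure, with $B$ finite. Then $\delta(B/X)\in\mathbb Q\cup\{-\infty\}$ is $|B\setminus X|$ minus the total weight of the edges contained in $XB$ but not in $X$. Put $\delta(B)=\delta(B/\emptyset)$. For $X\subseteq Y$ we call $X$ \emph{strong} in $Y$, and write $X\leq Y$, if $\delta(B/X)\geq0$ for all finite $B\subseteq Y$. An embedding is \emph{strong} if its image is.
\end{defn}

The next properties are standard; see \cite{BS,Hr2}. The first two come from counting edges and imply the third and fourth. For the fifth, minimize $\delta(B'/X)\in\frac1c\mathbb N$, and iterate if $B$ is infinite.

\begin{fact}\label{fact:delta}
\begin{enumerate}
\item $\delta(BC/X)=\delta(B/X)+\delta(C/XB)$.
\item If $X\subseteq Y$ and $B\cap Y=\emptyset$, then $\delta(B/Y)\leq\delta(B/X)$. If the two are equal and finite, every edge in $YB$ that meets $B$ lies in $XB$.
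\item The relation $\leq$ is transitive. Intersections and directed unions of strong subsets of $Y$ are strong in $Y$.
\item If $X\leq Y$, $B\subseteq Y$ and $\delta(B/X)=0$, then $XB\leq Y$.
\item If $X\leq Y$, every finite (countable) $B\subseteq Y$ lies in a finite (countable) $B'\subseteq Y$ with $XB'\leq Y$.
\end{enumerate}
\end{fact}

In a structure where $\emptyset$ is strong, we put $d(A)=\min\{\delta(A'):A\subseteq A',\ A'\text{ finite}\}$ and $d(B/A)=d(AB)-d(A)$ for finite $A,B$.

\subsection{Bases and nuggets}

\begin{defn}
Let $W$ be disjoint from $X$. Join two points of $W$ if they lie on a common edge contained in $XW$. The components of this graph are the \emph{components of $W$ over $X$}. Now let $B$ be finite, non-empty and disjoint from $X$.
\begin{enumerate}
\item The \emph{base} $\bs(B/X)$ is the set of points of $X$ lying on an edge that is contained in $XB$ and meets $B$.
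\item $B$ is \emph{connected} over $X$ if it has just one component over $X$.
\item $B$ is \emph{positive} over $X$ if $\delta(B'/X)>0$ for all non-empty $B'\subseteq B$.
\item $B$ is a \emph{$0$-nugget} over $X$ if $\delta(B/X)=0$ and $\delta(B'/X)>0$ for all non-empty $B'\subsetneq B$.
\end{enumerate}
\end{defn}

The word nugget is taken from \cite{Gu}; these are the simply algebraic extensions of \cite{Hr2}. Properties (2)--(4) depend only on the structure on $B$ together with its base. A $0$-nugget is connected, since $\delta$ is additive over components. If $\delta(B/X)\geq0$, at most $c|B|$ edges in $XB$ meet $B$, and therefore
\begin{equation}\label{eq:base}
|\bs(B/X)|\leq\kappa|B|.
\end{equation}

\begin{lemma}\label{lem:nugget}
Work in a structure in which $Y$ is strong. Let $B$ be a $0$-nugget over some set, with base $A\subseteq Y$. Then either $B\subseteq Y$, or $B$ is a $0$-nugget over $Y$ with base $A$.
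\end{lemma}

\begin{proof}
Suppose that $B'=B\cap Y$ is not all of $B$. We have
\[0\leq\delta(B\setminus B'/Y)\leq\delta(B\setminus B'/AB')=-\delta(B'/A).\]
So $B'=\emptyset$ and $\delta(B/Y)=\delta(B/A)$. Now apply Fact \ref{fact:delta}(2).
\end{proof}

\section{Known results on collapsed generics}\label{sec:known}

We isolate the properties of Hrushovski's construction that we need. Our reference for stability theory is \cite{Pi1}.

\begin{defn}
Let $\f D$ be a countably infinite $L$-structure with $\emptyset\leq\f D$, and let $K$ be the class of finite structures that embed in it. We call $\f D$ a \emph{collapsed generic} if the following hold.
\begin{enumerate}
\item[(G1)] If $A\leq\f D$ and $A\leq B\in K$, then $B$ embeds strongly in $\f D$ over $A$.
\item[(G2)] $\f D$ is $\aleph_0$-saturated.
\item[(G3)] $\Th(\f D)$ is uncountably categorical, and there is $\gamma>0$ such that $\RM(B/A)=\gamma\, d(B/A)$ for all finite $A,B\subseteq\f D$.
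\end{enumerate}
\end{defn}

The value $d(A)$, and whether $A$ is strong, depend only on the type of the finite set $A$. So by (G2) the equation in (G3) holds in every model of $\Th(\f D)$.

\begin{fact}[{Hrushovski \cite{Hr2}; see \cite{Zi} and \cite[Section 2]{EF} for symmetric relations}]\label{fact:Hr}
Let $L$ consist of one ternary symbol of weight $1$. Consider the pairs $(A,B)$ such that $\emptyset\leq AB$ and $B$ is a $0$-nugget over $A$ with base $A$. Let $\mu$ assign an integer $\mu(A,B)\geq\delta(A)$ to each isomorphism type of such pairs. Let $K_\mu$ be the class of finite $C$ with $\emptyset\leq C$ in which no copy of $A$ has more than $\mu(A,B)$ pairwise disjoint copies of $B$ over it.

Then there is a countable saturated structure $\f D_\mu$ with $K=K_\mu$ that satisfies (G1). It is strongly minimal and not locally modular, and $d$ is the dimension function of its algebraic closure. In particular, $\f D_\mu$ is a collapsed generic.
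\end{fact}

\begin{fact}\label{fact:known}
\begin{enumerate}
\item A countable uncountably categorical theory does not have the finite cover property. That is, for each $\varphi(\z y;\z w)$ there is $t$ such that a set of instances of $\varphi$ is consistent whenever all its subsets of size at most $t$ are (\cite{Ke}; see also \cite[II.4]{Sh}).
\item A pseudofinite strongly minimal structure is locally modular (\cite[Corollary 1.2]{Pi2}).
\item In a superstable theory, a minimal type that is not locally modular has Morley rank $1$ (\cite{Bu1,Bu2}).
\end{enumerate}
\end{fact}

Parts (2) and (3) are used only in Remark \ref{rmk:sharp}. From now on $\f D$ is a fixed collapsed generic. The following lemma is routine.

\begin{lemma}\label{lem:rich}
Let $\f N,\f N'$ be $\aleph_1$-saturated models of $\Th(\f D)$ and let $X\subseteq\f N$ be countable.
\begin{enumerate}
\item If $X\leq\f N$, every strong embedding $f:X\to\f N'$ is elementary.
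\item If $B\subseteq\f N$ is finite and $X\leq XB$, every strong embedding $f:X\to\f N'$ extends to a strong embedding of $XB$.
\item If $X\leq\f N$, every $0$-nugget over $X$ lies in $\acl(X)$. If $X$ is also finite, there are finitely many $0$-nuggets of each size over $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $X$, (G2) lets us move the strong sets in (1) and (2) into $\f D$. There (G1) gives (2), and a back and forth argument using (G1) gives (1).

In general, $X$ is the union of a chain of finite sets $X_i\leq X$, which proves (1). For (2), assume that $B\cap X=\emptyset$ and that $X_0$ contains the finite set $\bs(B/X)$. Then $X_i\leq X_iB\leq XB$. Let $\Sigma_i(\z y)$ be the partial type saying that $f|X_i$ together with $B\mapsto\z y$ is a strong embedding. Each $\Sigma_i$ is consistent, and $\Sigma_{i+1}$ implies $\Sigma_i$. A realization of $\bigcup_i\Sigma_i$ gives the extension.

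For (3), choose $X_i$ containing the base of the nugget $B$. Then $d(B/X_i)=0$, so $B\subseteq\acl(X_i)$. If $X$ is finite, the $0$-nuggets of a given size are the solutions of a formula over $X$. All its solutions are algebraic, so there are finitely many.
\end{proof}

\section{Towers}\label{sec:towers}

The aim of this section is to construct the finite structures and to determine where small extensions sit in their limits. Each layer will consist of all small $0$-nuggets over the layers below it, together with many copies of each small positive extension that can be added freely.

\subsection{Patterns}

\begin{defn}
A \emph{pattern} $\pi$ is the isomorphism type of an enumerated finite structure $(\z a;\z b)$ in which $\z b$ is positive and connected over $\z a$ with base $\z a$. Its \emph{size} is $|\z b|$. Let $\z a$ be a tuple, possibly empty, in $\f N\models\Th(\f D)$. We say that $\pi$ is \emph{available at} $\z a$ if for every finite $Z\supseteq\z a$ there is $\z b$ disjoint from $Z$ such that $(\z a;\z b)$ has pattern $\pi$ and $\bs(\z b/Z)=\z a$.
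\end{defn}

By (\ref{eq:base}) there are finitely many patterns of each size.

\begin{lemma}\label{lem:pattern}
\begin{enumerate}
\item For each $\pi$, a single formula expresses availability of $\pi$ in all models of $\Th(\f D)$.
\item Let $\f N\models\Th(\f D)$ be $\aleph_1$-saturated. Suppose that $XB\leq\f N$ and that $B$ is positive and connected over $X$ with base $A$. Then the pattern of $(A;B)$ is available at $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\z w$ have length $\rho$. Let $\varphi(\z y;\z x,\z w)$ say that $(\z x;\z y)$ has pattern $\pi$, that $\z y$ is disjoint from $\z w$, and that every edge in $\z x\,\z y\,\z w$ meeting $\z y$ lies in $\z x\,\z y$. Then $\pi$ is available at $\z a$ exactly when $\{\varphi(\z y;\z a,\z e):\z e\in\f N^\rho\}$ is consistent. By Fact \ref{fact:known}(1), this is a first-order condition on $\z a$.

(2) Replacing $X$ by a finite strong subset containing $A$, we may assume that $X$ is finite. It suffices to treat finite $Z$ with $X\subseteq Z\leq\f N$. Choose $B'\equiv_X B$ with $\RM(B'/Z)=\RM(B/X)$. The sets $X$, $XB'$ and $Z$ are strong, so (G3) gives
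\[\delta(B'/X)=d(B'/X)=d(B'/Z)\leq\delta(B'\setminus Z/Z)\leq\delta(B'/X)-\delta(B'\cap Z/X).\]
Positivity forces $B'\cap Z=\emptyset$. Then $\delta(B'/Z)=\delta(B'/X)$, so $\bs(B'/Z)=A$.
\end{proof}

\subsection{The finite structures}

Let $L^+$ be $L$ together with unary predicates $P_k$ for $k<\omega$. Define
\[s_0=2,\qquad s_{k+1}=\kappa s_k^2.\]
This rate of growth is what the proof of Theorem \ref{thm:bf} requires.

\begin{defn}
A \emph{tower} is an $L^+$-expansion $\f N$ of a model of $\Th(\f D)$ that satisfies the following for every $k<\omega$.
\begin{enumerate}
\item[(T1)] $P_{k+1}\subseteq P_k\leq\f N$.
\item[(T2)] Every component $B$ of $P_k\setminus P_{k+1}$ over $P_{k+1}$ has at most $s_k$ points, and is either positive or a $0$-nugget over $P_{k+1}$. We call $B$ a \emph{block of level $k$} and write $\bs(B)$ for $\bs(B/P_{k+1})$.
\item[(T3)] Every $0$-nugget over $P_{k+1}$ with at most $s_k$ points is contained in $P_k$.
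\item[(T4)] If a pattern $\pi$ of size at most $s_k$ is available at $\z a\subseteq P_{k+1}$, there are infinitely many blocks $\z b$ of level $k$ with base $\z a$ such that $(\z a;\z b)$ has pattern $\pi$.
\end{enumerate}
We write $P(\f N)$ for the $L^+$-substructure of $\f N$ with universe $P_0$.
\end{defn}

By (\ref{eq:base}) and Lemma \ref{lem:pattern}(1), these conditions are first-order axiom schemes.

\begin{lemma}\label{lem:finite}
For every $n$ there are finite sets $P^n_k\subseteq\f D$, empty for $k\geq n$, such that for all $k<n$ conditions (T1)--(T3) hold, and (T4) holds with ``at least $n$'' in place of ``infinitely many''.
\end{lemma}

\begin{proof}
We use downward induction on $k$. Suppose that $X=P^n_{k+1}$ is finite and strong. By Lemma \ref{lem:rich}(3) there are finitely many $0$-nuggets over $X$ of size at most $s_k$. None properly contains another. Applying Lemma \ref{lem:nugget} with $Y=XB$ for each such nugget $B$, we see that they are pairwise disjoint. Add them to $X$ one at a time. By Lemma \ref{lem:nugget} and Fact \ref{fact:delta}(4), the current set stays strong, and the base of each new nugget over the current set lies in $X$.

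Next consider the finitely many pairs $(\pi,\z a)$ in which $\pi$ has size at most $s_k$ and is available at $\z a\subseteq X$. For each pair, do the following $n$ times. If $Z$ is the current set, availability gives a copy $\z b$ of $\pi$ with $\bs(\z b/Z)=\z a$. Since $Z\leq Z\z b$, by (G1) we may choose $\z b$ with $Z\z b\leq\f D$. Add $\z b$ to $Z$.

Let $P^n_k$ be the result. Each set that we added is connected over $X$, and no edge in $P_k^n$ meets two of them. So these sets are exactly the blocks of level $k$, and the conditions follow.
\end{proof}

Let $\f D_n=(\f D,(P^n_k)_{k<\omega})$, and let $\f M_n$ be its finite substructure with universe $P^n_0$. Every non-principal ultraproduct of the $\f D_n$ is an $\aleph_1$-saturated tower $\f N$, and $P(\f N)$ is the corresponding ultraproduct of the $\f M_n$.

\subsection{Grounded sets}

\emph{From now on all towers are $\aleph_1$-saturated.} We use the same symbols $P_k$ in all of them. Embeddings and isomorphisms refer to $L$ unless we say otherwise.

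Let $\f N$ be a tower. Its \emph{core} is $P_\infty=\bigcap_kP_k$, which is strong in $\f N$. The \emph{level} of $u\in P_0$ is $\ell(u)=\sup\{k:u\in P_k\}\leq\infty$. Suppose that an edge $e\subseteq P_0$ is not contained in the core, and let $k$ be the least level of its points. Then $e\subseteq P_k$, the points of $e$ of level $k$ lie in a single block $B$, and $e\subseteq B\cup\bs(B)$. We call $B$ the \emph{owner} of $e$.

\begin{remark}\label{rmk:level}
If a $0$-nugget $B$ has its base in $P_{k+1}$ and $|B|\leq s_k$, then $B\subseteq P_k$, by Lemma \ref{lem:nugget} and (T3). Consequently, if a block of level $k$ is a $0$-nugget, then its base contains a point of level exactly $k+1$. Otherwise the base would lie in $P_{k+2}$, and the block in $P_{k+1}$.
\end{remark}

\begin{defn}
A set $S\subseteq P_0$ is \emph{downward closed} if $B\cup\bs(B)\subseteq S$ for every block $B$ that meets $S$. It is \emph{grounded} if in addition $S\cap P_\infty\leq\f N$.
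\end{defn}

The empty set is grounded, and so is the union of a chain of grounded sets.

\begin{lemma}\label{lem:edges}
Let $S$ be downward closed, let $W\subseteq P_k\setminus S$, and let $e\subseteq SW$ be an edge meeting $W$. Then $e\cap S\subseteq P_{k+1}$. In particular, if $e$ meets a block $B$ of level $k$, then $e\subseteq B\cup\bs(B)$; and if $W\subseteq P_\infty$, then $e\subseteq P_\infty$.
\end{lemma}

\begin{proof}
If some point of $e\cap S$ had level at most $k$, the least level on $e$ would be attained in $S$. The owner of $e$ would then meet $S$, giving $e\subseteq S$. This contradicts the assumption that $e$ meets $W$.
\end{proof}

The next lemma shows that the position of a $0$-nugget over a grounded set is determined by its size and the levels of its base.

\begin{lemma}\label{lem:zero}
Let $S$ be grounded. Then $S\leq\f N$. Further, let $B$ be a $0$-nugget over $S$ with base $A$. Let $m$ be the least level of a point of $A$, with $m=\infty$ if $A=\emptyset$.
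\begin{enumerate}
\item If $m=\infty$, then $B\subseteq P_\infty$.
\item If $0<m<\infty$ and $|B|\leq s_{m-1}$, then $B$ is a block of level $m-1$ with base $A$.
\item In all other cases $B\cap P_0=\emptyset$.
\end{enumerate}
In cases (1) and (2) the set $SB$ is grounded.
\end{lemma}

\begin{proof}
First let $B$ be any finite set disjoint from $S$. Split it into pieces in the following order: $B\cap P_\infty$; the intersections of $B$ with blocks, by non-increasing level; and $B\setminus P_0$. Let $B_1,\dots,B_r$ be the non-empty pieces, and put $\varepsilon_i=\delta(B_i/SB_1\dots B_{i-1})$. Thus $\delta(B/S)=\sum_i\varepsilon_i$.

If $B_i\subseteq P_\infty$, Lemma \ref{lem:edges} gives $\varepsilon_i=\delta(B_i/S\cap P_\infty)\geq0$. If $B_i$ lies in a block of level $k$, apply Lemma \ref{lem:edges} with $W=B_1\dots B_i$. Every edge counted in $\varepsilon_i$ lies in $P_{k+1}B_i$, so
\begin{equation}\label{eq:piece}
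\varepsilon_i\geq\delta(B_i/P_{k+1})\geq0.
\end{equation}
If $B_i=B\setminus P_0$, then $\varepsilon_i\geq\delta(B_i/P_0)\geq0$. Hence $S\leq\f N$.

Now let $B$ be a $0$-nugget over $S$. Then all $\varepsilon_i$ vanish. In particular $\delta(B_1/S)=0$, so $B=B_1$. There are three possibilities.
\begin{itemize}
\item $B\subseteq P_\infty$. Then $m=\infty$ by Lemma \ref{lem:edges}, and $SB$ is grounded by Fact \ref{fact:delta}(4).
\item $B$ lies in a block of level $k$. Then equality holds throughout (\ref{eq:piece}). By (T2), $B$ is the whole block. The same edges are counted in $\delta(B/S)$ and $\delta(B/P_{k+1})$, so $\bs(B)=A$ and $SB$ is grounded. By Remark \ref{rmk:level}, $m=k+1$, and so $|B|\leq s_{m-1}$.
\item $B\cap P_0=\emptyset$. By Remark \ref{rmk:level}, the hypotheses of (1) and (2) both fail.
\end{itemize}
These possibilities are exhaustive, and they imply the mutually exclusive hypotheses of (1), (2) and (3) respectively. The lemma follows.
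\end{proof}

For positive extensions, on the other hand, we can choose the level.

\begin{lemma}\label{lem:positive}
Let $\f N,\f N'$ be towers, let $X\subseteq\f N$ be countable, and let $g:X\to\f N'$ be an embedding with grounded image. Let $B\subseteq\f N$ be positive and connected over $X$ with base $A$.
\begin{enumerate}
\item If $g(A)\subseteq P_{k+1}$ and $|B|\leq s_k$, then $g$ extends to an embedding of $XB$ with grounded image such that $g(B)$ is a block of level $k$ with base $g(A)$.
\item If $g(A)\subseteq P_\infty$, then $g$ extends to an embedding of $XB$ with grounded image such that $g(B)\subseteq P_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{lem:zero} the embedding $g$ is strong, so it extends to a strong embedding of $XB$. By Lemma \ref{lem:pattern}(2), the pattern of $(A;B)$ is available at $g(A)$. By (T4) and saturation, some block $B'$ of level $k$ with base $g(A)$ realizes this pattern and avoids $g(X)$. By Lemma \ref{lem:edges}, every edge in $g(X)B'$ meeting $B'$ lies in $g(A)B'$. So sending $B$ to $B'$ extends $g$ to an embedding. Its image is downward closed and has no new points in the core.

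(2) For every large $k$, part (1) gives an extension with strong image that sends $B$ into $P_k$. By saturation, some extension with strong image sends $B$ into $P_\infty$. This image is downward closed, and its intersection with $P_\infty$ is strong by Fact \ref{fact:delta}(3).
\end{proof}

\begin{lemma}\label{lem:core}
As an $L$-structure, $P_\infty$ is an $\aleph_0$-saturated elementary substructure of $\f N$.
\end{lemma}

\begin{proof}
Let $X\leq Y\leq\f N$ be finite. We show by induction on $|Y\setminus X|$ that every strong embedding $g:X\to P_\infty$ extends to a strong embedding $Y\to P_\infty$. Note that $g(X)$ is grounded.

Suppose that $Y$ contains a $0$-nugget $B$ over $X$. Extend $g$ to a strong embedding of $XB$ in $\f N$. Then $g(B)\subseteq P_\infty$ by Lemma \ref{lem:zero}(1). If there is no such nugget and $Y\neq X$, then $Y\setminus X$ is positive over $X$. Let $B$ be one of its components and use Lemma \ref{lem:positive}(2). In both cases $XB\leq Y$, so the induction hypothesis applies.

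Now take $g$ to be the identity on a finite $X\leq P_\infty$. By Lemma \ref{lem:rich}(1), every $L$-type over $X$ is realized in $P_\infty$. The Tarski--Vaught test completes the proof.
\end{proof}

\section{The limit theory}\label{sec:limit}

We now describe types in $P(\f N)$. Call a level-preserving isomorphism between countable grounded subsets of two towers a \emph{good map}. Inverses of good maps, and unions of countable chains of good maps, are good. A grounded set $S$ is \emph{full} if $P_0$ contains no $0$-nugget over $S$. In that case every finite non-empty subset of $P_0\setminus S$ is positive over $S$.

\begin{lemma}\label{lem:full}
Let $f$ be a good map from $\f N$ to $\f N'$, and let $V$ be a countable subset of the core of $\f N$. Then $f$ extends to a good map whose domain is full and contains $V$.
\end{lemma}

\begin{proof}
Let $S$ be the domain of $f$, and let $B\subseteq P_0$ be a $0$-nugget over $S$. Extend $f$ to a strong embedding of $SB$. The nuggets $B$ and $f(B)$ have the same size, and their bases have the same levels. So the extension is good by Lemma \ref{lem:zero}. Among the good extensions of $f$ whose domain lies in the countable set $\acl_L(S)$, choose a maximal one. By Lemma \ref{lem:rich}(3), its domain is full.

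Next suppose that $S$ is full and $a\in P_\infty\setminus S$. Choose a finite $B\subseteq P_\infty\setminus S$ with $a\in B$ and $(S\cap P_\infty)B\leq P_\infty$. Then $SB$ is grounded. The components of $B$ over $S$ are positive, and by Lemma \ref{lem:edges} their bases lie in $P_\infty$. Applying Lemma \ref{lem:positive}(2) to each in turn gives a good map on $SB$.

Alternate these two steps to bring all of $V$ into the domain, and then apply the first step once more.
\end{proof}

It remains to add a point of finite level, whose downward closure may be infinite. We cut that closure at a level $m$. The points exposed by the cut are few enough to be placed in positive blocks of level $m$, and everything above them can then be rebuilt.

\begin{thm}\label{thm:bf}
Let $\f N,\f N'$ be towers. Every level-preserving isomorphism between grounded subsets of $\f N$ and $\f N'$ is a partial elementary map from $P(\f N)$ to $P(\f N')$.
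\end{thm}

\begin{proof}
We first show that the good maps form a back and forth system. Let $f$ be good and let $a\in P(\f N)$. Define finite sets $F_k\subseteq P_k$ by $F_0=\{a\}$ and
\[F_{k+1}=(F_k\cap P_{k+1})\cup\bigcup\{\bs(B):B\text{ is a block of level $k$ meeting }F_k\}.\]
By (\ref{eq:base}) we have $|F_{k+1}|\leq\kappa s_k|F_k|$, and so
\begin{equation}\label{eq:cut}
|F_k|\leq s_k\quad\text{for all }k.
\end{equation}
Let $C$ be the union, over all $k$, of $F_k$ and the blocks of level $k$ that meet $F_k$. A point of $F_k$ of level at least $j\geq k$ belongs to $F_j$. Hence the blocks of level $k$ that meet $C$ are exactly those that meet $F_k$, and $C$ is countable and downward closed.

By Lemma \ref{lem:full}, we may assume that the domain $S$ of $f$ is full and contains $C\cap P_\infty$. Then $SC$ is grounded and $C\setminus S$ is a union of blocks. We look for an embedding $g:SC\to\f N'$ extending $f$ such that, for every block $B\subseteq C\setminus S$,
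\begin{equation}\label{eq:goal}
g(B)\text{ is a block of the same level as $B$, with base }g(\bs(B)).
\end{equation}
Such a $g$ is good, because its image is downward closed and has the same core points as $f(S)$.

These requirements form a partial type in countably many variables over $f(S)$. Finitely many of them mention only finitely many points of $C\setminus S$, all of level less than some $m<\omega$. So by saturation it suffices to fix $m$, put
\[Y=S\cup F_m\cup(C\setminus P_m),\]
and extend $f$ to an embedding $g$ of $Y$ satisfying (\ref{eq:goal}) for the blocks of level less than $m$.

Partition the finite set $Y\setminus S$ as $B_1,\dots,B_r$. List first the components of $F_m\setminus S$ over $S$, and then the blocks in $C\setminus S$ of level less than $m$, by non-increasing level. Put $Y_i=SB_1\dots B_i$. We define $g$ on $Y_i$ by induction. We keep its image grounded, send the points of $F_m\setminus S$ to points of level exactly $m$, and satisfy (\ref{eq:goal}) for the remaining $B_i$.

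\medskip
\noindent\textit{Case 1}: $B_i$ is a component of $F_m\setminus S$. Its base over $Y_{i-1}$ equals its base over $S$, and this lies in $S\cap P_{m+1}$ by Lemma \ref{lem:edges}. The set $B_i$ is positive because $S$ is full, and $|B_i|\leq s_m$ by (\ref{eq:cut}). Since $f$ preserves levels, Lemma \ref{lem:positive}(1) sends $B_i$ to a block of level $m$.

\medskip
\noindent\textit{Case 2}: $B_i$ is a block of level $k<m$. Let $A=\bs(B_i)\subseteq F_{k+1}$. A point of $A$ of level less than $m$ lies in $S$ or in an earlier block, and every other point of $A$ lies in $F_m$. So $A\subseteq Y_{i-1}$. Lemma \ref{lem:edges}, with $W=Y_i\setminus S$, now gives $\bs(B_i/Y_{i-1})=A$. The map constructed so far preserves each level up to and including $m$, and sends points of higher level into $P_m$. Hence $g(A)\subseteq P_{k+1}$.

If $B_i$ is positive, apply Lemma \ref{lem:positive}(1). Otherwise $B_i$ is a $0$-nugget over $Y_{i-1}$. By Remark \ref{rmk:level}, $A$ has a point of level $k+1\leq m$, so the least level on $g(A)$ is $k+1$. Extend $g$ to a strong embedding of $Y_i$ by Lemma \ref{lem:rich}(2). By Lemma \ref{lem:zero}(2), $g(B_i)$ is a block of level $k$ with base $g(A)$, and $g(Y_i)$ is grounded.

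\medskip
This completes the induction. So the good maps form a back and forth system of partial $L^+$-isomorphisms, and they are elementary.

Finally, let $f:S\to S'$ be a level-preserving isomorphism between arbitrary grounded sets. Any finite subset of $S$ lies in a countable grounded $S_0\subseteq S$: close it downward, and apply Fact \ref{fact:delta}(5) inside $S\cap P_\infty$. The blocks contained in a downward closed set, and their bases, can be read off from the $L^+$-structure on that set. So $f(S_0)$ is downward closed. Also $f(S_0\cap P_\infty)\leq S'\cap P_\infty\leq\f N'$. Thus $f|S_0$ is good, and $f$ is elementary.
\end{proof}

Applying the theorem to the empty map, we see that $\Th(P(\f N))$ does not depend on the tower $\f N$. We denote this complete theory by $T_{\f D}$. Its models are infinite by Lemma \ref{lem:core}.

\begin{thm}\label{thm:stable}
Each sentence of $T_{\f D}$ holds in all but finitely many $\f M_n$. The theory $T_{\f D}$ is pseudofinite and stable.
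\end{thm}

\begin{proof}
If $\sigma\in T_{\f D}$ failed in infinitely many $\f M_n$, a non-principal ultraproduct of the corresponding $\f D_n$ would be a tower $\f N$ with $P(\f N)\models\neg\sigma$. This proves the first assertion, and pseudofiniteness follows.

Let $\lambda=2^{\aleph_0}$ and let $\f N$ be a $\lambda^+$-saturated tower. Then $P(\f N)$ is $\lambda^+$-saturated. Every subset of $P(\f N)$ of size $\lambda$ lies in a grounded set $S$ of size $\lambda$. For each $a\in P(\f N)$, closing downward and applying Fact \ref{fact:delta}(5) gives a countable $C$, disjoint from $S$, such that $SC$ is grounded and contains $a$. By Theorem \ref{thm:bf}, the type of $a$ over $S$ is determined by the $L^+$-isomorphism type of $(SC,a)$ over $S$.

Since $S$ is strong, each finite subset of $C$ has a finite base over $S$. So only countably many edges in $SC$ meet $C$. There are therefore at most $\lambda^{\aleph_0}=\lambda$ such isomorphism types, and $T_{\f D}$ is $\lambda$-stable.
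\end{proof}

Fix a monster model $\mathbb M=P(\f N)$ of $T_{\f D}$, where $\f N$ is a sufficiently saturated tower. The core is type-definable over $\emptyset$ in $\mathbb M$. We write $\f P$ for the core regarded as an $L$-structure in its own right.

\begin{thm}\label{thm:core}
The structure $\f P$ is a model of $\Th(\f D)$. For $A\subseteq P_\infty$, the traces on $P_\infty^r$ of the $A$-definable sets of $\mathbb M$ are exactly the $A$-definable sets of $\f P$. The trace of any set definable with parameters in $\mathbb M$ is definable with parameters in $\f P$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lem:core}. Let $\z a,\z b$ be finite tuples from the core that have the same type in one of the structures $\mathbb M$ and $\f P$. Extend $\z a$ to a tuple $\z a'$ enumerating a finite strong subset of the core. By $\aleph_0$-saturation, extend $\z b$ to a tuple $\z b'$ with the same type as $\z a'$ in that structure. Then $\z b'$ lies in the core and is strong in that structure, hence in $\f N$. So $\z a'\mapsto\z b'$ is a good map. By Theorem \ref{thm:bf} and Lemmas \ref{lem:rich}(1) and \ref{lem:core}, the tuples $\z a$ and $\z b$ have the same type in both structures.

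Thus, for tuples from $P_\infty$, the type in $\mathbb M$ and the $L$-type in $\f N$ determine each other. By compactness in $\f N$, each $L^+$-formula relativized to $P_0$ is equivalent on $P_\infty$ to an $L$-formula, and conversely. Since $\f P$ is an elementary $L$-substructure of $\f N$, this gives the second assertion.

By stability, the type of any tuple of $\mathbb M$ over the set $P_\infty$ is definable with parameters from that set. So the third assertion follows from the second.
\end{proof}

\section{Regular types}\label{sec:regular}

In this section $\f D$ is a strongly minimal collapsed generic. Types, independence and algebraic closure refer to $\mathbb M$.

\begin{thm}\label{thm:minimal}
The points of $P_\infty\setminus\acl(\emptyset)$ are the realizations of a minimal type $p\in S_1(\emptyset)$. The pregeometry of $p$ is the restriction of algebraic closure in $\f P$. In particular, $p$ is locally modular if and only if $\f D$ is.
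\end{thm}

\begin{proof}
By Theorem \ref{thm:core}, every definable subset of $\mathbb M$ meets the infinite set $P_\infty$ in a finite or cofinite subset. So over every small set, exactly one non-algebraic complete type extends $\{P_k(x):k<\omega\}$. The one over $\emptyset$ is therefore stationary of $U$-rank $1$, and forking among its realizations is algebraic dependence. By Theorem \ref{thm:core} again, for small $A\subseteq P_\infty$ the set $\acl(A)\cap P_\infty$ is the algebraic closure of $A$ in $\f P$. Finally, $\f P$ is an $\aleph_0$-saturated model of $\Th(\f D)$, so its pregeometry is locally modular exactly when that of $\f D$ is.
\end{proof}

The layers of finite level contribute only trivial geometries.

\begin{thm}\label{thm:trivial}
Let $q$ be a stationary type of a finite tuple in the home sort. If $q$ is orthogonal to $p$, then $q$ is trivial. Hence every non-trivial regular type in the home sort is non-orthogonal to $p$.
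\end{thm}

\begin{proof}
Let $M\preccurlyeq\mathbb M$ be a small model containing the domain of $q$, and let $\z a_0,\dots,\z a_r$ realize $q|M$ and be pairwise independent over $M$. It suffices to show that $\z a_0$ is independent from $\z a_1\dots\z a_r$ over $M$.

A block and its base are algebraic over each point of the block. So $M$ is downward closed, and the least downward closed set $S_i$ containing $M\z a_i$ lies in $\acl(M\z a_i)$. The set $M\cap P_\infty$ is algebraically closed in $\f P$. It is strong, because by (G3) any finite $A'\supseteq A$ with $\delta(A')=d(A)$ is a strong set algebraic over $A$. Thus $M$ is grounded.

A point of $(S_i\cap P_\infty)\setminus M$ would realize $p|M$ and be algebraic over $M\z a_i$, contrary to orthogonality. So $S_i\cap P_\infty\subseteq M$. Put $V=S_1\dots S_r$. Pairwise independence gives $S_0\cap V=M$. Choose an elementary map $\sigma$ on $S_0$, fixing $M$, such that $\sigma(S_0)$ is independent from $V$ over $M$. Then $\sigma(S_0)\cap V=M$ as well.

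Both $S_0V$ and $\sigma(S_0)V$ are grounded. An edge in $S_0V$ either lies in the core, and hence in $M$, or has an owner meeting $S_0$ or $V$. In either case it lies within $S_0$ or within $V$. The same holds for $\sigma(S_0)V$. So $\sigma\cup\mathrm{id}_V$ is a level-preserving isomorphism, and it is elementary by Theorem \ref{thm:bf}. Hence $S_0$ is independent from $V$ over $M$.
\end{proof}

\section{A stable pseudofinite theory with a non-locally modular minimal type}\label{sec:example}

We now specialize to Hrushovski's structures, for which the predicates $P_k$ can be removed from the language.

\begin{thm}\label{thm:main}
There is a stable pseudofinite theory with a type of $U$-rank $1$ that is not locally modular.

More precisely, for every $\mu$ as in Fact \ref{fact:Hr} there are finite $3$-uniform hypergraphs $H_n\leq\f D_\mu$ with the following properties. The sentences true in all but finitely many $H_n$ form a complete stable theory $T_\mu$. In the monster model of $T_\mu$ there is a set, type-definable over $\emptyset$, whose induced structure is exactly that of a model of $\Th(\f D_\mu)$. The non-algebraic type of this set is minimal and not locally modular.
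\end{thm}

\begin{proof}
Take $\f D=\f D_\mu$, and let $H_n$ be the $L$-reduct of $\f M_n$. By Fact \ref{fact:Hr} and Theorems \ref{thm:stable}, \ref{thm:core} and \ref{thm:minimal}, it is enough to show that each $P_k$ is definable in $T_{\f D}$ by an $L$-formula without parameters.

Let $\pi$ be the pattern $(a;b,b')$ whose only edge is $e=\{a,b,b'\}$. We claim that $\pi$ is available at every $a\in\f D_\mu$. Let $X\leq\f D_\mu$ be finite with $a\in X$. Form $Y$ by adding two new points $b,b'$ and the single edge $e$. Every non-empty subset of $\{b,b'\}$ has rank $1$ over $X$, so $\emptyset\leq X\leq Y$. By (G1), the claim follows once we know that $Y\in K_\mu$.

Suppose that $B_1,\dots,B_t\subseteq Y$ are disjoint copies over $A\subseteq Y$ of a $0$-nugget with base $A$, where $t>\mu(A,B_1)$. If $A\subseteq X$, then every $B_i$ lies in $X$ by Lemma \ref{lem:nugget}, since $Y$ contains no $0$-nugget over $X$. This contradicts $X\in K_\mu$. So $A$ contains $b$ or $b'$. As $e$ is the only edge through that point, $e$ meets $B_i$ and lies in $AB_i$ for every $i$. Hence $t=1$. But $\mu(A,B_1)\geq\delta(A)\geq\delta(A\cap X)+1\geq1$, a contradiction.

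By Lemma \ref{lem:pattern}(1), $\pi$ is available at every point of every tower. So by (T4), each point of $P_{k+1}$ lies on infinitely many edges contained in $P_k$. A point in a block $B$ of level $k$ lies on at most $|B|\leq s_k$ such edges, because $\delta(B/P_{k+1})\geq0$. Therefore
\[P_{k+1}=\{x\in P_k: x\text{ lies on more than $s_k$ edges contained in }P_k\}.\]
Since $P_0$ is the universe of $\mathbb M$, induction on $k$ gives the required formulas.
\end{proof}

\begin{remark}\label{rmk:sharp}
Stability cannot be strengthened to superstability in Theorem \ref{thm:main}: in a superstable pseudofinite theory, every regular type of finite $U$-rank is locally modular. The argument is the one used in \cite[Proposition 3.5]{KP} and \cite{Pi2}.

A regular type of finite $U$-rank is non-orthogonal to a minimal type $q$, and local modularity of regular types is invariant under non-orthogonality \cite{Pi1}. If $q$ were not locally modular, then by Fact \ref{fact:known}(3) it would be the generic type of a strongly minimal set interpretable with parameters. The induced structure on that set would be pseudofinite, contradicting Fact \ref{fact:known}(2).

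In particular, no $T_\mu$ is superstable, and the counterexamples of \cite[Theorem 6.1]{Gu} have infinite $U$-rank.
\end{remark}

\end{document}
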